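\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\begin{document}

\title{A sharp causality bound on neutrino specific spin-3/2 dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether a spin-$\frac32$ dark matter (DM) particle $\chi$ of mass $m$,
annihilating into neutrinos, can belong to a causal and unitary theory. We
neglect gravity and loops of the light fields, and assume analyticity,
unitarity and twice-subtracted dispersion relations. We show that a
superconvergence sum rule for elastic $\chi$ scattering becomes a sum of
squares when the momentum transfer is continued to the annihilation threshold.
As a result, the annihilation amplitude vanishes identically unless
$\chi\bar\chi$ couples to a particle of spin at least two, or to a new
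continuum, at a mass no larger than $2m$. This holds for operators of any
dimension and for any number of scalar and vector mediators. An explicit
DM--neutrino amplitude attains the value $2m$. The bound improves the previous
limit $\Lambda\lesssim 9m$ on the cut-off, and closes the window which that
limit left for freeze-out in an effective field theory. We apply it to the
neutrino-portal and $U(1)_{L_\mu-L_\tau}$ models, where at the published
benchmarks the additional state must be lighter than the mediator.
\end{abstract}

\section{Introduction}
\label{intro}

Neutrino masses and dark matter (DM) both call for physics beyond the Standard
Model, and it is economical to relate them. DM that annihilates mainly into
neutrinos can freeze out with the observed abundance while escaping direct
searches. Sterile-neutrino portals~\cite{Batell,Blennow} and gauged
$L_\mu-L_\tau$~\cite{Holst} realize this idea for DM of spin $\frac12$.

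A spin-$\frac32$ candidate $\chi$, whose mass we call $m$, is usually described
by an effective field theory (EFT)~\cite{Yu,Ding,Basis}. Goyal, Khojali, Kumar
and Cornell~\cite{GKKC} coupled such a particle to neutrinos. With dimension-6
operators they obtained the observed relic density for $m$ between a few GeV
and a TeV, with a cut-off $\Lambda\simeq0.5$--$5$~TeV. They also found solutions
in neutrino-portal and $U(1)_{L_\mu-L_\tau}$ models with a vector mediator.
These calculations presuppose that the stated particle content is complete up
to the annihilation energy $\sqrt s\simeq2m$.

For spins above one, causality restricts such a
gap~\cite{Afkhami,HigherSpin,Kundu}. Bellazzini, Pomarol, Romano and
Sciotti~\cite{BPRS} showed that an interacting spin-$\frac32$ particle with
$m/\Lambda\to0$ needs a graviton, and that light scalars and vectors cannot
replace it. At finite mass, for the three leading CP-even self-interactions of
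an isolated Majorana particle, they found $\Lambda\lesssim9m$. Desai, Ghosh and
Pant~\cite{Desai} obtained $m\gtrsim0.04\Lambda$ at a smaller momentum
transfer. These limits do not decide the fate of thermal DM. They allow
$2m<\Lambda\lesssim9m$, where the expansion parameter $4m^2/\Lambda^2$ can be as
small as $0.05$, and they do not address the couplings to neutrinos.

In this paper we close that window. Let $M_*$ be the lowest mass at which
$\chi\bar\chi$ couples either to a particle of spin $J\ge2$ or to a continuum of
new states. Under the assumptions of sect.~\ref{assume} we prove that
\begin{equation}
 \text{a nonzero amplitude for $\chi\bar\chi\to$ two neutrinos}
 \quad\Longrightarrow\quad M_*\le 2m .
 \label{main}
\end{equation}
No expansion in $m/\Lambda$ or in the number of derivatives is made. The DM may
be Dirac or Majorana, and CP need not be conserved. In particular, none of the
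three frameworks of Ref.~\cite{GKKC} is complete at the energy at which it is
used.

Several of our tools are known. Superconvergence relations go back to
Ref.~\cite{deAlfaro} (see also Ref.~\cite{Kologlu}), and our momentum shift is
of the type introduced in Ref.~\cite{BCFW}. The use of positivity to extend
dispersion relations to $t>0$ is due to Jin and Martin~\cite{Jin,Martin}, and
was developed for spinning particles in Refs.~\cite{Mahoux,deRham}. Related
dispersive methods give mass bounds for scalar or massless external
states~\cite{Berman,Helicity,Charge}, and a mass ratio of two also arises in
sum rules for Kaluza--Klein gravitons~\cite{Bonifacio}. The new step is that
the spin-$\frac32$ superconvergence relation becomes a sum of squares at
$t=4m^2$.

Section~\ref{framework} derives the sum rule and the resulting bound for
elastic scattering, and shows that its constant is optimal.
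Section~\ref{eft} treats contact interactions and completes the proof of
eq.~\eqref{main}. The neutrino-portal and $U(1)_{L_\mu-L_\tau}$ models follow in
sects.~\ref{portal} and~\ref{u1}, and sect.~\ref{summary} discusses the scope
of the result.

\section{Spin-$\frac32$ framework}
\label{framework}

The Rarita--Schwinger wave functions obey
\begin{equation}
 (\slashed p-m)U_\mu=0,\qquad \gamma^\mu U_\mu=p^\mu U_\mu=0 .
 \label{rs}
\end{equation}
Neutrinos, active or right-handed, are treated as massless Weyl fermions. For
both species the polarization sums of particles and antiparticles satisfy
$S^+(-p)=-S^-(p)$. We write the argument for Dirac DM; the Majorana case follows
by setting $\bar\chi=\chi$.

\subsection{Assumptions and the elastic bound}
\label{assume}

As in Ref.~\cite{GKKC}, and in the finite-mass bound of Ref.~\cite{BPRS},
gravity and loops of the light fields are neglected. The completion may contain
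particles of any spin, infinite towers and continua.

We study $\chi(p)\,b(k)\to\chi(p')\,b(k')$, where the probe $b$ is a neutrino
($m_b=0$) or $\bar\chi$ ($m_b=m$). Its $t$-channel is $\chi\bar\chi\to b\bar b$.
Let $M_b^2$ be the position of the first singularity in $t$ other than a pole
of spin 0 or 1, so that $M_*\le M_b$. We make three assumptions.

\begin{itemize}
\item[(A)] \emph{Analyticity.} Amplitudes are Lorentz invariant, crossing
symmetric and linear in the wave functions. They are analytic in the complex
on-shell momenta, apart from the poles and cuts at non-negative $s$, $t$ or $u$
produced by intermediate states.

\item[(B)] \emph{Unitarity.} These singularities factorize. Up to subtractions,
the singular part in $s$ is
\begin{equation}
 \sum_X\frac{W^X}{M_X^2-s},\qquad
 W^X=\sum_\sigma\big[G^X_\sigma({\rm out}^*)\big]^*\,G^X_\sigma({\rm in}),
 \label{unit}
\end{equation}
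and likewise in the other channels. Here $G^X_\sigma$ is the on-shell vertex
for producing a state of mass $M_X$, definite spin and spin component $\sigma$,
and ${\rm out}^*$ denotes the conjugated final momenta and wave functions. The
sum includes integration over continua. For the elastic amplitude, its part
over any bounded range of $M_X$ converges absolutely and locally uniformly for
$|t|<M_b^2$.

\item[(C)] \emph{Regge bound.} For some $t_0>0$, every $2\to2$ helicity
amplitude is $o(|s|^2)$ on a sequence of circles $|s|\to\infty$ at each fixed
$t\in[-t_0,0]$. If a massless particle of spin 0 or 1 is exchanged, the
statement at $t=0$ refers to the finite part.
\end{itemize}
The convergence in (B) is automatic when finitely many particles lie below any
given mass. For a continuum it is the usual convergence of partial waves in the
Lehmann--Martin ellipse~\cite{Martin,Mahoux}. We assume no Regge bound at $t>0$.

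The rest of this section proves that
\begin{equation}
 \text{if any state $X$ couples on shell to $\chi b$ or $\bar\chi b$, then}
 \quad M_b\le2m .
 \label{elastic}
\end{equation}
Accordingly, in sects.~\ref{super}--\ref{positive} we suppose that $M_b>2m$ and
show that all these couplings vanish.

\subsection{A superconvergent amplitude}
\label{super}

We write $v=(v^+,v^-,v^x,v^y)$, with $v^2=v^+v^--(v^x)^2-(v^y)^2$, in an
arbitrary mass unit, and set $t=4\kappa^2$. Our reference kinematics is
\begin{equation}
 p,p'=(m^2-\kappa^2,\,1,\,\pm i\kappa,\,0),\qquad
 k,k'=\Big(w,\,\frac{m_b^2-\kappa^2}{w},\,\mp i\kappa,\,0\Big),
 \label{ref}
\end{equation}
for which
\begin{equation}
 s(w)=w+m^2+m_b^2-2\kappa^2+\frac{(m^2-\kappa^2)(m_b^2-\kappa^2)}{w},
 \qquad u(w)=s(-w).
\end{equation}
We use light-front wave functions, obtained from those at $\kappa=0$ by the
null rotations that preserve $p^-$ and $k^+$ respectively. They are polynomial
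in $\kappa$, and $w$ enters only through a boost of the probe along $z$. Call
the amplitudes $A_{\tau'\tau}(w,\kappa)$, where $\tau$ labels the spin states
of the pair. They differ from helicity amplitudes by Wigner rotations that tend
to the identity at large $w$, see eq.~\eqref{wigner}, so (C) applies to them.

The sum rule uses a second configuration. With $\kappa=m\cosh\eta$ and
$a=m\sinh\eta$, take
\begin{equation}
 p,p'=(0,\,w,\,\pm i\kappa,\,a),\qquad
 k,k'=(1,\,m_b^2-\kappa^2,\,\mp i\kappa,\,0),
 \label{shift}
\end{equation}
so that $s,u=\pm w+m_b^2-\kappa^2-a^2$. The null vector $n=(0,1,0,0)$ satisfies
$n\cdot p=n\cdot p'=0$ and $n\cdot k=\frac12$.

The matrix $\slashed p$ squares to $m^2$ and anticommutes with $\slashed n$ and
$\gamma_5$. The two-dimensional kernel of $\slashed n$ therefore contains a
spinor $\psi$ with $\slashed p\psi=m\psi$, and $\psi$ is independent of $w$. At
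$\eta=0$ we normalize it by $\bar\psi\gamma^\mu\psi=2n^\mu$. We define
$\psi(\eta)$ by the complex rotation about $z$ that carries $(im,0)$ into
$(i\kappa,a)$. Then
\begin{equation}
 U^\mu=n^\mu\psi(\eta),\qquad \bar U'^\mu=n^\mu\,\overline{\psi(\eta^*)}
 \label{pol}
\end{equation}
solve eq.~\eqref{rs} and its conjugate, and are entire in $\eta$. Let
$F(w,\eta)$ be the amplitude with these wave functions and with the same
light-front helicity for the initial and final probe. All external data are
polynomial in $w$. The only singularities in $w$ are thus those of (B), which we
write as
\begin{equation}
 F\ \sim\ \sum_X\frac{R_X(\eta)}{M_X^2-s}
 -\sum_{X}\frac{\bar R_X(\eta)}{M_X^2-u}.
 \label{sing}
\end{equation}
The functions $R_X$ and $\bar R_X$ are entire.

To find the behaviour at large $w$, apply the boost $B:\ v^\pm\to w^{\pm1}v^\pm$.
It multiplies each wave function in eq.~\eqref{pol} by $w^{-3/2}$. The probe
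takes the form~\eqref{ref}, and the DM momenta become $(0,1,\pm i\kappa,a)$.
Next apply the null rotations $v^y\to v^y+y_1v^-$ and $v^y\to v^y+y_2v^+$, in
that order. All $y$ components vanish if
\begin{equation}
 a+y_1+y_2(2ay_1+y_1^2)=0,\qquad
 \epsilon y_1+y_2(1+\epsilon y_1^2)=0,\qquad
 \epsilon=\frac{m_b^2-\kappa^2}{w^2}.
\end{equation}
By the implicit function theorem there is a solution analytic in $\epsilon$,
with $y_1=-a+O(w^{-2})$ and $y_2=O(w^{-2})$. A further boost by $1+O(w^{-2})$
gives the reference kinematics.

Let $L$ be the product of these last three transformations. It has a finite
limit as $w\to\infty$, and $B^{-1}LB\to1$. The transformed wave functions of
both $\chi$ and $b$ therefore have bounded components in the reference basis,
and
\begin{equation}
 F=w^{-3}\sum_{\tau,\tau'}C_{\tau'\tau}(w,\eta)\,A_{\tau'\tau}.
 \label{FA}
\end{equation}
Here $A$ is taken at the same $s$ and $t$, and $C$ is analytic and bounded near
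$w=\infty$, locally uniformly in $\eta$.

For $-t_0<t<0$, assumption (C) now gives $F=o(1/w)$. Integrating $F$ around
large circles, we obtain
\begin{equation}
 \sum_XR_X(\eta)+\sum_X\bar R_X(\eta)=0 .
 \label{sumrule}
\end{equation}
So far this holds for $\eta-i\pi/2$ real, small and nonzero.

\subsection{Continuation to positive $t$}
\label{cont}

Fix $r$ with $m<r<M_b/2$. We show that, for the reference amplitudes in both
channels and for sufficiently large $s_1$,
\begin{equation}
 \sum_{M_X^2>s_1}M_X^{-6}\max_{|\kappa|\le r}\big|W^X_{\tau'\tau}\big|<\infty .
 \label{tail}
\end{equation}

\paragraph{(a) A positive representation.}
Boost along $z$ to the rest frame of $X$, and let $q\simeq M_X/2$ be the
centre-of-mass momentum. The incoming momenta are those at $\kappa=0$, rotated
about $y$ through an imaginary angle $i\beta$. The light-front state of
particle $j$ differs from the rotated state by a Wigner rotation about $y$
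through $i\gamma_j$, where
\begin{equation}
 \sinh\beta=\frac{\kappa}{q},\qquad
 \tanh\frac{\gamma_j}{2}=\frac{m_j}{E_j+q}\tanh\frac\beta2 .
 \label{wigner}
\end{equation}
The second relation is the condition that the $SL(2,\mathbb C)$ matrix of the
light-front boost be triangular.

Quantize the spins of $X$ and of the massive external particles along $y$. All
these rotations are then diagonal, and
\begin{equation}
 W^X_{\tau'\tau}=\sum_\sigma g^*_{\sigma\tau'}\,g_{\sigma\tau}\,
 e^{2\sigma\beta+(\delta_\tau+\delta_{\tau'})/2}.
 \label{W}
\end{equation}
Here $g$ is the vertex at $\kappa=0$, and $\sigma$ is an integer. The function
$\delta_\tau$ is a fixed linear combination of the $\gamma_j$, so it is odd in
$\kappa$ and of order $\kappa/M_X^2$.

The trace $T=\sum_\tau A_{\tau\tau}$ is even in $\kappa$, by a rotation through
$\pi$ about $z$. The map $w\to-w$ sends $(k,k')$ to $(-k',-k)$. The null
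rotations depend only on $k^x/k^+$, and the sign in $S^+(-k)=-S^-(k)$ is the
fermionic crossing sign. Hence $T(-w)$ is the same trace for $\chi\bar b$
scattering, and the $u$-channel states also have the form~\eqref{W}. Define
\begin{equation}
 I(t)=\frac1{2\pi i}\oint\frac{dw}{w^3}\,T(w,\kappa),
\end{equation}
on a large loop that crosses the two cuts at $s=s_1$ and $u=s_1$.

The residue of a $t$-channel pole of spin 0 or 1 is a fixed DM vertex contracted
with a boosted scalar or vector. It contains only the powers $w^{-1}$, $w^0$ and
$w$, and does not contribute to $I$. Thus $I$ is analytic in a neighbourhood of
$|t|\le4r^2$. For small $t\le0$, assumption (C) lets us move the loop to
infinity:
\begin{equation}
 I(t)=\sum_\alpha c_\alpha\,\rho_\alpha(t)\cosh(2\sigma\beta+\delta_\tau),
 \qquad c_\alpha=\frac{|g_{\sigma\tau}|^2}{M_X^6}.
 \label{I}
\end{equation}
The label $\alpha=(X,\sigma,\tau)$ runs over both channels with $M_X^2>s_1$. The
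factor $\rho_\alpha=M_X^6/(w^3\,ds/dw)$, evaluated at $s=M_X^2$, equals
$1+O(M_X^{-2})$. At $t=0$ all terms are non-negative, so
$\sum_\alpha c_\alpha<\infty$.

\paragraph{(b) Differentiation at $t=0$.}
Put $\kappa=iQ$. The hyperbolic cosine in eq.~\eqref{I} becomes
$\cos\Phi_\alpha(Q)$, with $\Phi_\alpha$ odd, and real for real $Q$. Let
$\ell_\alpha=1+|\sigma|/q$. On a fixed small complex disc we have
$|\Phi_\alpha|\le{\rm const}\cdot\ell_\alpha|Q|$, while
$\Phi'_\alpha(0)=2\sigma/q+O(1)$.

We prove by induction that $\sum c_\alpha\ell_\alpha^{2N}<\infty$ for all $N$.
The case $N=0$ was just shown. Assume it for $N$, and define
\begin{equation}
 e_N(y)=(-1)^{N+1}\Big[\cos y-\sum_{j=0}^N\frac{(-1)^jy^{2j}}{(2j)!}\Big],
 \qquad 0\le e_N(y)\le\frac{2y^{2N}}{(2N)!}\quad(y\in\mathbb R).
\end{equation}
The sums $\sum c_\alpha\rho_\alpha\Phi_\alpha^{2j}$ with $j\le N$ are analytic
in $Q$. For real $Q$, the sum $\sum c_\alpha\rho_\alpha e_N(\Phi_\alpha)$
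therefore agrees with an even analytic function. It is $o(Q^{2N})$ by dominated
convergence, and hence $O(Q^{2N+2})$. Dividing by $Q^{2N+2}$ and applying
Fatou's lemma gives $\sum c_\alpha\Phi'_\alpha(0)^{2N+2}<\infty$, which
completes the induction.

The $j$th derivative of a term of eq.~\eqref{I} is $O(c_\alpha\ell_\alpha^j)$
for small real $Q$. The Taylor coefficients of $I$ can therefore be computed
term by term.

\paragraph{(c) Convergence in the disc.}
With $x=\sinh\beta=\kappa/q$, the Chebyshev expansion is
$\cosh2\sigma\beta=\sum_{j=0}^{|\sigma|}d_jx^{2j}$, with all $d_j>0$. Its
derivative gives
$\sinh2\sigma\beta=\cosh\beta\sum_j(j/\sigma)d_jx^{2j-1}$. Each term of
eq.~\eqref{I} thus equals
\begin{equation}
 c_\alpha\sum_{j=0}^{|\sigma|}d_j\Big(\frac{t}{4q^2}\Big)^jH_{\alpha j}(t),\qquad
 H_{\alpha j}=\rho_\alpha\Big[\cosh\delta_\tau
 +\frac j\sigma\cosh\beta\,\frac{\sinh\delta_\tau}{x}\Big],
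\end{equation}
where the last term is absent for $\sigma=0$.

The function $H_{\alpha j}$ is analytic in $t$. It equals $1+O(1/M_X)$ on
$|\kappa|\le2r$, uniformly in $\sigma$ and $j$. For large $s_1$, Cauchy's
estimates then show that every Taylor polynomial of $H_{\alpha j}$ is at least
$\frac12$ at $t=4r^2$. The Taylor polynomial $I_N$ of $I$ of degree $N$
consequently obeys
\begin{equation}
 I_N(4r^2)\ \ge\ \frac12\sum_\alpha c_\alpha\sum_{j\le N}d_j\,(r/q)^{2j}.
\end{equation}
The left side converges as $N\to\infty$. Hence
$\sum c_\alpha\cosh2\sigma\beta_r<\infty$, where $\sinh\beta_r=r/q$.

For complex $|\kappa|\le r$ we have $|\sinh{\rm Re}\,\beta|\le|\sinh\beta|\le r/q$,
so $|e^{2\sigma\beta}|\le2\cosh2\sigma\beta_r$. Inserting this and
$2|g_{\sigma\tau'}g_{\sigma\tau}|\le|g_{\sigma\tau'}|^2+|g_{\sigma\tau}|^2$ into
eq.~\eqref{W} proves eq.~\eqref{tail}.

\medskip
By eqs.~\eqref{FA} and~\eqref{tail}, the high-mass part of eq.~\eqref{sumrule}
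converges locally uniformly for $|m\cosh\eta|<r$. The remaining part does so by
(B). Since $r>m$, this region contains the segment from $\eta=i\pi/2$ to
$\eta=0$. By the identity theorem, the sum rule holds at $\eta=0$, that is, at
$t=4m^2$.

\subsection{Positivity at the annihilation threshold}
\label{positive}

At $\eta=0$ and real $w$, the final momenta and wave functions in
eqs.~\eqref{shift} and~\eqref{pol} are the conjugates of the initial ones. At
$s=M_X^2$ the total momentum $p+k=(1,M_X^2,0,0)$ is real and has positive
energy. Equation~\eqref{unit} gives
\begin{equation}
 R_X(0)=\sum_\sigma\big|G^X_\sigma(\chi b)\big|^2 .
\end{equation}
By fermionic crossing, $-F$ is the amplitude for
$\bar\chi(-p')\,b(k)\to\bar\chi(-p)\,b(k')$, with eq.~\eqref{pol} supplying the
antiparticle wave functions. Its final data are again conjugate to its initial
data, and $k-p'=(1,M_X^2,0,0)$ at $u=M_X^2$. With the sign chosen in
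eq.~\eqref{sing}, $\bar R_X(0)$ is also a sum of squares. The sum rule becomes
\begin{equation}
 \sum_{X,\sigma}\big|G^X_\sigma(\chi b)\big|^2
 +\sum_{X,\sigma}\big|G^X_\sigma(\bar\chi b)\big|^2=0 .
 \label{squares}
\end{equation}
Every vertex therefore vanishes on the DM polarization~\eqref{pol}, for all spin
states of $b$ and $X$.

It then vanishes on every DM polarization. The state $n^\mu\psi$ is a spin
coherent state $\xi^{\otimes3}$, where the two-spinor $\xi$ represents the null
direction $n$ in the three-space orthogonal to $p$. The complex rotations that
fix $p$ and $k$ form a one-parameter group, which fixes only those null
directions orthogonal to $k$. Since $n\cdot k\ne0$, it moves $n$ through
infinitely many directions. By Lorentz invariance the vertex vanishes on all of
them. It is a homogeneous cubic polynomial in $\xi$, so it vanishes
identically. Finally, every on-shell configuration of the three momenta is a
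complex Lorentz transform of this one, or a limit of such transforms. This
proves eq.~\eqref{elastic}.

\subsection{Saturation of the bound}
\label{sharp}

The constant 2 in eq.~\eqref{elastic} cannot be lowered with the input used
above. For $b=\nu$, any $M>m$, and $j^\mu=\bar\nu(k')\gamma^\mu\nu(k)$, consider
\begin{equation}
 A_0=\frac{\bar U'_\mu U_\nu}{(4m^2-t)^{3/2}}
 \left[\frac{k'^\mu k^\nu\; j\cdot(p+k)}{M^2-s}
 +\frac{k'^\mu j^\nu+j^\mu k^\nu}{4}\right].
 \label{example}
\end{equation}
Its first singularity in $t$ is at $4m^2$. In the kinematics~\eqref{ref}, with
$\bar n=(1,0,0,0)$, we have $k,k'=w\bar n+O(1)$, $j=2w\bar n+O(1)$ and
$j\cdot(p+k)=w+O(1)$. The terms of order $w^2$ cancel, so $A_0=O(s)$ at fixed
$t$.

It remains to check that the residue at $s=M^2$ is a positive kernel on
two-particle states. It is the product of the positive kernel
$j\cdot(p+k)=M\,\nu^\dagger(k')\nu(k)$ and the kernel
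$\bar\phi'\phi\,(4m^2-t)^{-3/2}$, where $\phi=k^\nu U_\nu$ is a Dirac spinor of
momentum $p$. Let $E$ be the DM energy in the centre-of-mass frame, and put
$\lambda=(E-m)/(E+m)$. Then $4m^2-t=(E+m)^2(1-2\lambda\cos\theta+\lambda^2)$. On
two-component spinors, the second kernel is a positive multiple of
\begin{equation}
 \big[1-\lambda\,(\vec\sigma\cdot\hat p')(\vec\sigma\cdot\hat p)\big]
 \sum_{l\ge0}(2l+1)\lambda^lP_l(\cos\theta).
\end{equation}
At fixed total angular momentum, the unitary operator $\vec\sigma\cdot\hat p$
exchanges the orbital momenta $l$ and $l'=l\pm1$. The eigenvalues are therefore
proportional to $\lambda^l-\lambda^{l'+1}$, which is either
$\lambda^l(1-\lambda^2)$ or zero.

A product of positive kernels is positive, so the partial waves of the residue
have the form~\eqref{unit}. They converge in the ellipse with foci $t=0,-4q^2$
that passes through $t=4m^2$, and this ellipse contains the disc $|t|<4m^2$. Thus
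$A_0$ meets every condition used to prove eq.~\eqref{elastic}, and has
$M_\nu=2m$. We do not claim that it extends to a complete theory.

\section{Neutrino-specific EFT}
\label{eft}

We now prove eq.~\eqref{main}. Suppose that $M_*>2m$, and apply
eq.~\eqref{elastic} to $b=\bar\chi$ and to each neutrino. No state couples to
$\chi\bar\chi$, $\chi\nu$ or $\bar\chi\nu$, nor, by CPT, to the conjugate pairs.
By (B), the annihilation amplitude $\mathcal M$ has no singularity in any
channel. Only contact terms are left, and we show that they vanish too.

Fix the invariant of one channel at a value in $(-t_0,0)$. The helicity
amplitudes of that channel have the standard form~\cite{Jacob}
\begin{equation}
 (1+\cos\theta)^{|h+h'|/2}(1-\cos\theta)^{|h-h'|/2}f_{hh'}(\cos\theta),
\end{equation}
where $h,h'$ are the helicity differences and $f_{hh'}$ is now entire. The
variable $\cos\theta$ is linear in the other invariants, and the crossing
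matrices are bounded as it grows. By (C) and Liouville's theorem, only angular
momenta $J\le1$ occur. Analyticity extends this to all values of the fixed
invariant, and the argument applies to each of the three channels.

Take all particles incoming, with DM labelled $1,2$ and neutrinos $3,4$. Put the
DM particles in coherent states $\xi_1^{\otimes3}$ and $\xi_2^{\otimes3}$, with
massive spinors $|\mathbf i\rangle,|\mathbf i]$ linear in $\xi_i$~\cite{AHH}. If
neutrino $j$ has helicity $-\frac12$, the condition $\langle\mathbf i\,j\rangle=0$
says that its spin is aligned with that of particle $i$. The pair then has
angular momentum of magnitude $\frac32+\frac12=2$ along its collision axis,
which is impossible for $J\le1$. Hence, for $i=1,2$ and $j=3,4$,
\begin{equation}
 \mathcal M=0\quad\text{when}\quad
 \langle\mathbf i\,j\rangle=0\ \ (h_j=-\tfrac12),\qquad
 [\mathbf i\,j]=0\ \ (h_j=+\tfrac12).
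 \label{zeros}
\end{equation}
Now shift $|3\rangle\to|3\rangle+z|4\rangle$ and $|4]\to|4]-z|3]$, which leaves
the DM data unchanged. There are two cases, up to mirror images.
\begin{itemize}
\item[(a)] For helicities $(-,+)$, the condition $J\le1$ in the $\chi\bar\chi$
channel gives $\mathcal M=\langle3|\slashed v|4]$, where the vector $v$ depends
only on the DM data. This has degree at most two in $z$.
Equation~\eqref{zeros} gives it four zeros, at
$z=-\langle\mathbf i3\rangle/\langle\mathbf i4\rangle$ and
$z=[\mathbf i4]/[\mathbf i3]$. The two with the same $i$ coincide only if
$\langle\mathbf i|\slashed p_3+\slashed p_4|\mathbf i]=0$, so all four are
distinct for generic data.
\item[(b)] For helicities $(-,-)$, the same condition makes $\mathcal M$
bilinear in $|3\rangle$ and $|4\rangle$, with coefficients fixed by the DM data.
It has degree at most one in $z$ and two distinct zeros.
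\end{itemize}
In both cases $\mathcal M=0$, for any pair of flavors. This proves
eq.~\eqref{main}.

An EFT that describes annihilation needs a cut-off above $2m$. Suppose its only
fields are $\chi$ and particles of spin at most one, and its cut-off is the mass
of the first omitted state. Then $M_*>2m$, and
\begin{equation}
 \sigma(\chi\bar\chi\to\nu\bar\nu)=\sigma(\chi\bar\chi\to\nu\nu)
 =\sigma(\chi\bar\chi\to\bar\nu\bar\nu)=0 .
\end{equation}
This covers the scalar, vector and tensor operators of Ref.~\cite{GKKC}, all
their combinations, and all operators of higher dimension. No point on the
relic-density contours found there has a completion obeying (A)--(C) in which
the new states lie above $2m$. For $m=10$~GeV, for instance, a new state must
appear at or below $20$~GeV, while the scale in the operators is at least about
$0.5$~TeV.

\section{Neutrino-portal model}
\label{portal}

Keeping a mediator in the spectrum does not remove the obstruction. We exhibit
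its contribution to eq.~\eqref{squares} in each model. The null rotations that
define the probe wave functions leave $n$ and the kernel of $\slashed n$ fixed.
The spinor products below can therefore be evaluated at a real probe momentum
with $k^+=1$. At $\eta=0$ the two chiral components of $\psi$ have equal norm.

\subsection{$s$-channel mediator}

The DM coupling is $g_{Z'}\bar\chi_\mu\gamma^\alpha\chi^\mu Z'_\alpha$, and we
take $b=\bar\chi$. Only probe helicities $\pm\frac12$ contribute. For these, the
contraction of $n$ with the antiparticle wave function is
$\sqrt{2/3}\,v_\pm/(2m)$, where $v_\pm$ are Dirac spinors.

The current $\bar v_\pm\gamma^\alpha\psi$ is orthogonal to $p+k$ and to $n$. The
sum over $Z'$ polarizations thus keeps only its two transverse components, and
$\sum_\pm|\bar v_\pm\gamma^i\psi|^2=2n\cdot k=1$ for each. Summing over probe
helicities,
\begin{equation}
 R_{Z'}=g_{Z'}^2\cdot\frac23\cdot\frac1{4m^2}\cdot2=\frac{g_{Z'}^2}{3m^2}.
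 \label{RZ}
\end{equation}
This is positive, and independent of $m_{Z'}$ and of the active--sterile mixing.
No other state can cancel it in eq.~\eqref{squares}, so $M_*\le2m$. At the
benchmarks $m_{Z'}/m=2.5$ and $3.5$ of Ref.~\cite{GKKC}, this reads
$M_*\le\frac45m_{Z'}$ and $M_*\le\frac47m_{Z'}$.

\subsection{$t$-channel mediator}

With the mixing angles absorbed in the couplings, a scalar $S$ and a vector
$V_\mu$ interact with a light neutrino through
\begin{equation}
 \mathcal L\supset\frac{g_S}{\Lambda}\,\bar\chi_\mu\nu\,\partial^\mu S
 +c_V\,\bar\chi_\mu\nu\,V^\mu
 +\frac{g_V}{\Lambda}\,\bar\chi_\mu\gamma_\rho\nu\,V^{\mu\rho}+{\rm h.c.}
\end{equation}
We take $b=\nu$. The squared products of the Weyl spinor with $\psi$, and with
each transverse $\gamma^i\psi$, equal $\frac12$. We also have
$n\cdot(p+k)=\frac12$ and
$\sum_\sigma|n\cdot\varepsilon_\sigma|^2=1/(4m_V^2)$. Only the transverse
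polarizations of $V$ contribute to the third operator. Taking one operator at a
time,
\begin{equation}
 R_S=\frac{|g_S|^2}{8\Lambda^2},\qquad
 R_V^{\rm 4D}=\frac{|c_V|^2}{8m_V^2},\qquad
 R_V^{\rm 5D}=\frac{|g_V|^2}{4\Lambda^2}.
\end{equation}
Each is positive, so $M_\nu\le2m$. Here the conclusion is stronger than in the
$s$-channel model, because the singularity belongs to $\chi\nu\to\chi\nu$. The
new state must couple to $\nu\bar\nu$ as well as to $\chi\bar\chi$, and it is
exchanged in the annihilation process that sets the relic density.

\section{$U(1)_{L_\mu-L_\tau}$ gauge model}
\label{u1}

On shell, the gauge interaction of DM with charge $q_\chi$ is
$g'q_\chi\bar\chi_\mu\gamma^\alpha\chi^\mu Z'_\alpha$. Equation~\eqref{RZ}
applies with $g_{Z'}=g'q_\chi$. In terms of $\zeta=m/m_{Z'}$,
\begin{equation}
 M_*\le2\zeta\,m_{Z'}\qquad\text{for every }g'q_\chi\neq0 .
\end{equation}
Reference~\cite{GKKC} obtains the relic density at $\zeta=0.33$ and $0.45$.
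These values require $M_*\le0.66\,m_{Z'}$ and $M_*\le0.90\,m_{Z'}$. More
generally, thermal annihilation can reach the $Z'$ pole only if
$\zeta\le\frac12$, and the additional state is then never heavier than the $Z'$.

The bound is independent of the size of $g'$, and hence of whether the model is
fitted to the muon magnetic moment. Adding dipole or higher multipole couplings
does not change it, since eq.~\eqref{elastic} applies to any nonzero on-shell
vertex.

\section{Summary and Discussion}
\label{summary}

We have shown that, under assumptions (A)--(C), spin-$\frac32$ DM can annihilate
into two neutrinos only if $\chi\bar\chi$ couples to a particle of spin at least
two, or to a new continuum, at a mass no larger than $2m$. The proof continues a
superconvergence relation to $t=4m^2$, where it is a sum of squares, and then
excludes all contact terms. The amplitude~\eqref{example} shows that the
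constant in the elastic bound is optimal. Lowering the allowed cut-off from
about $9m$ to $2m$ removes the whole range in which freeze-out into neutrinos
could be described by $\chi$ and fields of spin at most one.

The condition is necessary but not sufficient. If only finitely many states
contribute to eq.~\eqref{sumrule}, its left side is entire, and
eq.~\eqref{squares} follows whatever the value of $M_b$. A completion therefore
needs infinitely many states. Natural places to look are composite dark
baryons~\cite{Costa} and warped models~\cite{RS} whose first spin-2 state lies at
or below $2m$.

Two limitations should be noted. First, we bound the mass of the additional state
and not its coupling, so its numerical effect on the relic density depends on the
model. Second, we have neglected light loops and gravity. With dynamical gravity,
the massless graviton is itself a spin-2 state below $2m$, which is how the
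gravitino is accommodated~\cite{BPRS}. Gravitational amplitudes at threshold are
of order $m^2/M_{\rm Pl}^2$, far below those needed for freeze-out, but we have
not derived the corrections to the bound at finite $M_{\rm Pl}$.

\end{document}
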